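\documentclass[aps,prd,12pt,nopreprintnumbers,eqsecnum,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\def\Tr{{\rm Tr\,}}
\def\im{{\rm im\,}}
\def\ip#1#2{\langle #1,#2\rangle}

\begin{document}

\title{Level Matching in Double Field Theory:\\
From Geodesic Flow to Three-Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a point particle with both momentum and winding in double field
theory, and determine all positive definite generalized metrics whose geodesic
flow preserves level matching. No constraint is assumed on the background. We
find that each of them is fixed by its value at one point and a constant
three-form $\omega$ with $\omega_X^2=0$. If at most six directions are doubled, or
if the doubled space is compact, the strong constraint follows and the
background is a constant $H$-flux. With seven doubled directions there is
exactly one further three-form, up to $O(7,7)$, and its backgrounds obey the
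weak constraint but violate the strong one. The same classification holds for
the quantized particle.
\end{abstract}

\maketitle

\section{Introduction}

T-duality exchanges the momentum and the winding of a closed string. Double
field theory (DFT) \cite{Siegel,HZ,HHZ} makes this symmetry manifest by giving a
coordinate to each of the two charges. The charges are related by level
matching, which becomes the weak constraint on the fields. In most applications
one imposes the strong constraint, which removes the dependence on half of the
coordinates.

Kan, Kobayashi, and Shiraishi \cite{KKS} described a particle in a DFT background
by a geodesic flow in the doubled space. They recovered the usual geodesic
equation for vanishing dual momentum, and the Lorentz force for a Kaluza-Klein
(KK) background with constant charges. They left open whether level matching can
be imposed on the quantized particle.

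Several particle models have been constructed since then. The actions of Ko,
Park, and Suh \cite{KPS} and of Blair \cite{Blair}, recently extended by O'Connor
and Osten \cite{OO}, are covariant under generalized diffeomorphisms. They assume
the strong constraint, and a worldline gauge field removes the dual momenta,
except in directions on which the background does not depend. The metaparticle
of Freidel, Kowalski-Glikman, Leigh, and Minic \cite{meta} keeps all the momenta
and has level matching as a second constraint. It is formulated in a flat doubled
space, with a preliminary discussion of background couplings. To our knowledge,
the curved backgrounds in which such a particle can move have not been
determined.

In the present paper, we determine them for every number $D$ of doubled spatial
directions. Our motivation is to learn how much of the strong constraint can be
derived from the motion of a single level-matched particle. We find that all of
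it can be derived if $D\le 6$, and that this bound is sharp.

The problem turns out to be the classification of the positive Killing tensors of
flat space with eigenvalues $\pm1$. Killing tensors with two constant eigenvalues
are known to be equivalent to totally geodesic almost product structures
\cite{CFS,HMS}. The closest classification that we know is due to Cort\'es and
Sch\"afer \cite{CS,CS2}. They treat an antisymmetric tensor, the complex
structure of a flat nearly K\"ahler space, and obtain a constant three-form with
null support. There the three-form is a first derivative of the tensor. For a
symmetric tensor, the first derivative gives only some of its components, so
that the existence of the three-form is the main thing to be proved. Moreover,
its support need not be null.

In the next section, we review the geodesic flow. In Sec.~\ref{lm}, we find the
condition for level matching to be preserved. It is solved along straight lines
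in Sec.~\ref{lines}, and in the whole space in Sec.~\ref{main}. The strong
constraint is examined in Sec.~\ref{strong}. An undoubled spacetime is added in
Sec.~\ref{KK}, and the quantized particle is studied in Sec.~\ref{quant}. The
last section contains the summary and outlook.

\section{review of the geodesic flow in the doubled space\label{rev}}

The doubled space is $V={\mathbb R}^{2D}$, with coordinates
$X^A=(\tilde x_i,x^i)$ and the constant metric $\eta$ of signature $(D,D)$. All
indices $A,B,\ldots$ are moved with $\eta$, so that the momentum
$p_A=(\tilde p^i,p_i)$ is also regarded as a vector. We write $\ip{p}{q}$ for the
$\eta$-product. The adjoint $M^*$ and the orthogonal complement $L^\perp$ refer to
this product, and a subspace on which it vanishes is called null. The derivative
along a constant vector $Z$ is $\partial_Z=Z^A\partial_A$.

The generalized metric is given by
\begin{equation}
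{\cal H}^{AB}p_Ap_B=g^{ij}(p_i-b_{ik}\tilde p^k)(p_j-b_{jl}\tilde p^l)
+g_{ij}\tilde p^i\tilde p^j\,.
\label{gm}
\end{equation}
We take $g_{ij}$ to be positive definite; the time direction is added in
Sec.~\ref{KK}. Equivalently, the matrix $S^A{}_B={\cal H}^A{}_B$ satisfies
\begin{equation}
S^*=S\,,\qquad S^2=1\,,\qquad |p|_X^2\equiv\ip{p}{S(X)p}>0\quad(p\neq0)\,.
\end{equation}
It may be any smooth function of all $2D$ coordinates on a connected open set.

The projections $P=(1+S)/2$ and $\bar P=(1-S)/2$ have images $V_+(X)$ and
$V_-(X)$, on which $\eta$ is positive and negative definite, respectively.
Differentiating $S^2=1$ gives \cite{JLP}
\begin{equation}
P(\partial_AS)P=\bar P(\partial_AS)\bar P=0\,.
\label{pp}
\end{equation}
The flow of \cite{KKS} is generated by $H_\star=\frac12P^{AB}p_Ap_B$, that is,
\begin{equation}
\dot X=Pp\,,\qquad \dot p_A=-\frac14\partial_A{\cal H}^{BC}p_Bp_C\,.
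\label{flow}
\end{equation}

\section{Is level matching preserved by the geodesic flow?\label{lm}}

The level-matching condition is
\begin{equation}
\ip{p}{p}=2p_i\tilde p^i=\ell\,,
\label{level}
\end{equation}
where the constant $\ell$ is zero for the massless string states. From
(\ref{flow}), we obtain
\begin{equation}
\frac{d}{ds}\ip{p}{p}=-\frac12\kappa(p)\,,\qquad
\kappa(p)\equiv\ip{p}{(\partial_pS)p}\,.
\end{equation}
Let $p_+=Pp$ and $p_-=\bar Pp$. Because of (\ref{pp}), we have
$\kappa=\kappa_1+\kappa_2$ with
\begin{equation}
\kappa_1=2\ip{p_+}{(\partial_{p_+}S)p_-}\,,\qquad
\kappa_2=2\ip{p_+}{(\partial_{p_-}S)p_-}\,.
\end{equation}
These are homogeneous of degrees $(2,1)$ and $(1,2)$ in $(p_+,p_-)$.

Fixing $H_\star$ and $\ell$ amounts to fixing $|p_+|_X$ and $|p_-|_X$. Suppose
that a single such shell, with both lengths nonzero, is preserved by the flow.
Then $\kappa$ vanishes on it. Since the shell is invariant under $p_-\to-p_-$,
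the terms $\kappa_1$ and $\kappa_2$ vanish on it separately. By homogeneity, they
vanish for all $p$. Polarizing $\kappa=0$, we find
\begin{equation}
\partial_A{\cal H}_{BC}+\partial_B{\cal H}_{CA}+\partial_C{\cal H}_{AB}=0\,.
\label{kill}
\end{equation}
Conversely, (\ref{kill}) implies that every shell is preserved. Thus level
matching is preserved if and only if $\cal H$ is a Killing tensor of $\eta$.

Since $\Tr S=0$, the trace and the divergence of (\ref{kill}) give
\begin{equation}
\partial^A{\cal H}_{AB}=0\,,\qquad
\Box{\cal H}_{AB}\equiv\partial^C\partial_C{\cal H}_{AB}=0\,.
\label{weak}
\end{equation}
The weak constraint on the background is therefore a consequence of
(\ref{kill}).

\section{the generalized metric along straight lines\label{lines}}

From now on, we assume (\ref{kill}). Killing tensors of flat space are well known
to be polynomials \cite{Thompson}. We recall the argument, because we need an
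intermediate identity. Define
\begin{equation}
J_Z\equiv\frac12\partial_Z^2S\,,\qquad Q(Z,p)\equiv\ip{p}{J_Zp}\,.
\end{equation}
Contracting (\ref{kill}) with $Z,p,p$ and applying $\partial_Z$, we obtain
$Q(Z,p)=-\ip{Z}{(\partial_Z\partial_pS)p}$. Hence
\begin{equation}
Q(Z,p)=Q(p,Z)\,,\qquad Q(Z,Z)=0\,.
\label{Qsym}
\end{equation}
This means that
$\partial_A\partial_B{\cal H}_{CD}=\partial_C\partial_D{\cal H}_{AB}$. The third
derivative of $\cal H$ is then symmetric in all five indices, and it vanishes by
(\ref{kill}).

So $S$ is a polynomial of degree at most two, and $J_Z$ and $Q$ do not depend on
$X$. The polynomial satisfies $S^2=1$ on all of $V$, and it remains positive
there because it never degenerates. We can thus take the domain to be $V$.

Now, let us fix $X$ and $Z$, and write $S=S(X)$. We denote by
$M^{\rm t}=SM^*S$ the transpose with respect to the Euclidean norm $|\cdot|_X$.
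The matrix
\begin{equation}
G(t)\equiv S\,S(X+tZ)=1+tG_1+t^2G_2\,,\qquad G_2=SJ_Z\,,
\end{equation}
is symmetric for this norm and obeys $G(t)\,SG(t)S=1$. With $\bar G_k=SG_kS$, the
four powers of $t$ give
\begin{equation}
\bar G_1=-G_1\,,\quad G_2+\bar G_2=G_1^2\,,\quad G_1\bar G_2=G_2G_1\,,\quad
G_2\bar G_2=0\,.
\label{four}
\end{equation}
Let $E$ and $\bar E=SES$ be the Euclidean orthogonal projections onto the images
of $G_2$ and $\bar G_2$. The last equation in (\ref{four}) gives $E\bar E=0$, and
the second then gives $G_1=G_1(E+\bar E)$. The third equation and its conjugate by
$S$ show that $G_1$ maps each of the two images into the other. Therefore, the
matrix $n\equiv G_1E=\bar EG_1E$ has the transpose $n^{\rm t}=G_1\bar E$, and
\begin{equation}
n^2=0\,,\qquad n+n^{\rm t}=G_1\,,\qquad n^{\rm t}n=G_2\,,\qquad n^*=-n\,.
\label{nprop}
\end{equation}
The first three of these relations imply $n=G_1E$, so they determine $n$
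uniquely. We write $n=n_X(Z)$. Since $G(t)=(1+tn^{\rm t})(1+tn)$, we have found
\begin{equation}
S(X+tZ)=(1-tn)S(X)(1+tn)\,,\qquad 1+tn\in O(D,D)\,.
\label{line}
\end{equation}
The same formula holds for $P$ and $\bar P$. Its expansion in $t$ gives
\begin{equation}
\partial_ZP=[P,n]\,,\quad \partial_Z\bar P=[\bar P,n]\,,\quad
J_Z=2n\bar Pn=-2nPn\,,\quad |np|_X^2=Q(Z,p)\,.
\label{der}
\end{equation}
In particular, $n_X(Z)Z=0$ by (\ref{Qsym}). The kernel
\begin{equation}
L_Z\equiv\ker n_X(Z)=\ker J_Z=\{p\,|\,Q(Z,p)=0\}
\end{equation}
is independent of $X$. Its complement $L_Z^\perp=\im n_X(Z)=\im J_Z$ is null and
is contained in $L_Z$. A null subspace meets $V_-(X)$ only at zero, so we also
have
\begin{equation}
L_Z+V_+(X)=V\,.
\label{span}
\end{equation}

It should be noted that $n_X(Z)$ has been constructed separately for each line.
It involves the projection $E$, and there is so far no reason for it to be linear
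in $Z$.

\section{Projection and the three-form\label{main}}

In this section, we prove that $n_0(Z)$ is linear in $Z$.

First, we consider the directions $a\in V_+(X)$. We define a matrix $T_{X,a}$,
which is linear in $a$ and polynomial in $X$, by
\begin{equation}
T_{X,a}\,p\equiv-(\partial_p\bar P)(X)\,a\,.
\end{equation}
Its image lies in $V_-(X)$ by (\ref{pp}). For constant $a$, we have
$\ip{a}{S(Y)a}=\ip{a}{a}-2\ip{\bar P(Y)a}{\bar P(Y)a}$, and $\bar P(Y)a$ vanishes
at $Y=X$. The second derivative at this point gives
$Q(p,a)=-2\ip{T_{X,a}p}{T_{X,a}p}$. By (\ref{Qsym}) and definiteness, $T_{X,a}$
vanishes on $L_a$.

If $p\in V_+(X)$, on the other hand, (\ref{kill}) and (\ref{pp}) give
$(\partial_pS)a+(\partial_aS)p=0$. Then
$T_{X,a}p=(\partial_a\bar P)p=\bar Pn_X(a)p$ by (\ref{der}). The two cases cover
$V$ by (\ref{span}), and we obtain
\begin{equation}
\bar P(X)\,n_X(a)=T_{X,a}\qquad\mbox{for }a\in V_+(X)\,.
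\label{T}
\end{equation}
Substituting this into (\ref{line}), we find
\begin{equation}
\bar P(X+a)=W^*W\,,\qquad WW^*=\bar P(X)\,,\qquad
W\equiv\bar P(X)+T_{X,a}\,.
\label{W}
\end{equation}

Next, we fix a constant vector $u\in V_+(0)$, write $L=L_u$ and $J=J_u$, and
consider
\begin{equation}
\xi(X)\equiv\bar P(X)\,n_X(u)\,.
\end{equation}
Equation (\ref{T}) does not apply at a general point, where $u$ need not lie in
$V_+(X)$. We shall nevertheless show that $\xi$ is a polynomial in $X$.%
\footnote{The method, which excludes poles on complex lines, is modeled on the
study of jumping lines of vector bundles \cite{OSS}. No result of that theory is
needed.}
From (\ref{der}) and $n^2=0$, we have
\begin{equation}
\xi L=0\,,\qquad \xi P=(\partial_u\bar P)P\,,\qquad
\xi\,\partial_uP=-\frac12\bar PJ\,,\qquad \xi^*\xi=-\frac12J\,.
\label{xi}
\end{equation}
The first three are linear equations for $\xi$ with polynomial coefficients.

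We extend $\eta$ bilinearly to $V_{\mathbb C}$, and call a complex point $X_0$
regular if
\begin{equation}
L_{\mathbb C}+\im P(X_0)+\im\partial_uP(X_0)=V_{\mathbb C}\,.
\label{reg}
\end{equation}
Every real point is regular by (\ref{span}). For a regular point $X_0$, we can
select $2D$ vectors, from a basis of $L$ and the columns of $P(X)$ and
$\partial_uP(X)$, that form a real polynomial matrix $U(X)$ with
$\det U(X_0)\neq0$. By (\ref{xi}), $\xi U$ is a polynomial. Thus $\xi$ is a
rational function. Let $\Delta$ be the least common denominator of its entries,
written in lowest terms. It divides each such $\det U$, so $\Delta$ has no zero at
any regular point.

We now show that all the complex points
\begin{equation}
X=q+P(q)v\,,\qquad q\in L_{\mathbb C}\,,\quad v\in V_{\mathbb C}\,,
\label{pts}
\end{equation}
are regular. Let $q$ and $v$ be real for the moment. Because $u\in V_+(0)$, the
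polynomial $\ip{u}{S(q)u}$ has no linear term, and it equals
$\ip{u}{u}+Q(q,u)=\ip{u}{u}$. This means that $u\in V_+(q)$. Hence
$\xi(q)=T_{q,u}$ by (\ref{T}), and we denote this polynomial in $q$ by $\zeta$.

We apply (\ref{W}) at the point $q$ with $a=P(q)v+tu$, and expand in $t$. With
$W=\bar P(q)+T_{q,P(q)v}$, this gives
\begin{equation}
\bar P(X)=W^*W\,,\qquad \partial_u\bar P(X)=\zeta^*W+W^*\zeta\,,\qquad
W\zeta^*=-\zeta W^*\,.
\label{id}
\end{equation}
Also, $\zeta L=0$ and $\zeta^*\zeta=-J/2$ by (\ref{xi}). All these relations are
polynomial in $(q,v)$, so they hold for complex $q$ and $v$ as well.

Suppose that $p$ is orthogonal to the left-hand side of (\ref{reg}) at the point
(\ref{pts}), that is,
\begin{equation}
p\in L_{\mathbb C}^\perp\,,\qquad P(X)p=0\,,\qquad \partial_uP(X)\,p=0\,.
\end{equation}
Since $L^\perp=\im J$ is contained in $L$, we have $\zeta p=0$ and $p=\zeta^*w$ for
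some $w$. Then $Wp=\zeta w'$ with $w'=-W^*w$, and (\ref{id}) gives
\begin{equation}
0=\partial_u\bar P(X)\,p=\zeta^*Wp=-\frac12Jw'\,.
\end{equation}
Thus $w'\in L_{\mathbb C}$ and $Wp=\zeta w'=0$. It follows that
$p=\bar P(X)p=W^*Wp=0$, which proves that the point is regular.

Consequently, $\Delta(q+P(q)v)$ is a polynomial in $(q,v)$ without complex zeros,
and so it is constant. The differential of the real map (\ref{pts}) at the origin
is $(q,v)\mapsto q+P(0)v$, which is onto by (\ref{span}). The image of the map
therefore contains an open set, and $\Delta$ itself is constant. We conclude that
$\xi(X)$ is a polynomial.

Finally, take any constant vectors $w$ and $Z$. By (\ref{line}), the vector
\begin{equation}
(1+tn_0(Z))\,\xi(tZ)w
\end{equation}
lies in $V_-(0)$. It is a polynomial in $t$, and its $\eta$-norm is the constant
$-Q(u,w)/2$ by (\ref{xi}). Since $\eta$ is definite on $V_-(0)$, the polynomial is
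bounded, and hence constant. Its derivative at $t=0$ gives
\begin{equation}
n_0(Z)\,\xi(0)w=-(\partial_Z\xi)(0)\,w\,.
\end{equation}
Thus $n_0(Z)c$ is linear in $Z$ for every $c$ in the span of the vectors
$\bar P(0)n_0(u)w$, where $u\in V_+(0)$ and $w\in V$.

It remains to consider $c\in V_-(0)$ orthogonal to this span. Then $n_0(u)c=0$
for all $u\in V_+(0)$, and (\ref{Qsym}) gives $n_0(c)V_+(0)=0$. The image of
$n_0(c)$ is thus a null subspace of $V_-(0)$, so $n_0(c)=0$. Using (\ref{Qsym})
again, we have $n_0(Z)c=0$ for all $Z$.

This establishes the linearity on $V_-(0)$. The replacement
$(\eta,S)\to(-\eta,-S)$ preserves our assumptions and $n$, and it exchanges $V_+$
and $V_-$. Therefore, $\omega_Z\equiv n_0(Z)$ is linear in $Z$ on all of $V$.
Since $\omega_Z^*=-\omega_Z$ and $\omega_ZZ=0$, the tensor
$\omega(X,Y,Z)=\ip{\omega_XY}{Z}$ is totally antisymmetric.

Conversely, let $\omega$ be a three-form with $\omega_X^2=0$, and let $S_0$ be a
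constant generalized metric with norm $|\cdot|_0$. Then $1+\omega_X\in O(D,D)$, so
$|p+\omega_Xp|_0^2$ defines a generalized metric. It is unchanged under
$X\to X+tp$, which is the statement $\kappa=0$.

We have arrived at our main result.

\medskip\noindent
{\it The geodesic flow of a positive definite generalized metric preserves level
matching if and only if
\begin{equation}
{\cal H}^{AB}(X)\,p_Ap_B=|p+\omega_Xp|_0^2\,,\qquad
\omega_X^2=0\quad\mbox{for all }X\,,
\label{result}
\end{equation}
where $|\cdot|_0$ is the norm of a constant generalized metric $S_0$ and $\omega$
is a constant three-form. Both are uniquely determined once the origin is
chosen.}
\medskip

The proof has not used the equality of the dimensions of $V_+$ and $V_-$. It
therefore covers the heterotic case as well.

\section{Does the strong constraint follow?\label{strong}}

The condition on $\omega$ is equivalent to
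$\omega_X\omega_Y=-\omega_Y\omega_X$. Thus $\omega_XY$ is an anticommutative and
antiassociative product, a structure studied by Remm \cite{Remm}. We rederive the
two known identities that we need,
\begin{equation}
\omega_{\omega_XY}=-\omega_X\omega_Y\,,\qquad \omega_X\omega_Y\omega_Z=0\,.
\label{alg}
\end{equation}
The first follows from the total antisymmetry of $\omega_X\omega_Yp$ in $X,Y,p$.
For the second, note that $\omega_X\omega_Y\omega_Z$ is self-adjoint. Then
$\ip{\omega_X\omega_Y\omega_Zp}{q}$ is symmetric in $p,q$ and antisymmetric in
$Z,p$, and such a tensor vanishes.

The tensor
\begin{equation}
\Phi(X,Y,Z,Z')\equiv\ip{\omega_XY}{\omega_ZZ'}=-\ip{Y}{\omega_X\omega_ZZ'}
\end{equation}
is antisymmetric in $(X,Y)$, in $(Z,Z')$, and in $(X,Z)$. Hence it is a four-form.

By (\ref{nprop}) and (\ref{der}), $\partial_ZS$ vanishes at a given point if and
only if $Q(Z,\cdot)=0$, that is, $\omega_Z=0$. The gradients of the components of
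$\cal H$ therefore span, at every point, the space $\Sigma$ generated by the
vectors $\omega_XY$. The strong constraint
$\partial^A{\cal H}_{BC}\,\partial_A{\cal H}_{EF}=0$ says that $\Sigma$ is null. It
is thus equivalent to $\Phi=0$.

If $\Phi=0$, an $O(D,D)$ rotation takes $\Sigma$ into the subspace $x^i=0$. Then
$\omega$ has only the components $\omega_{ijk}$. Comparing (\ref{result}) with
(\ref{gm}), we find
\begin{equation}
g_{ij}={\rm constant}\,,\qquad b_{ij}=b^0_{ij}+\frac13H_{ijk}x^k\,,\qquad
H_{ijk}=3\omega_{ijk}\,.
\label{flux}
\end{equation}
This is a constant $H$-flux in the radial gauge.

If $\Phi\neq0$, we choose $e_1,\ldots,e_4$ with $\Phi(e_1,e_2,e_3,e_4)=1$, and set
$e_{\alpha\beta}=\omega_{e_\alpha}e_\beta$ and
$e_{\alpha\beta\gamma}=\omega_{e_\alpha}e_{\beta\gamma}$. Using (\ref{alg}), we obtain
\begin{equation}
\ip{e_{\alpha\beta}}{e_{\gamma\delta}}=\epsilon_{\alpha\beta\gamma\delta}\,,\qquad
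\ip{e_\alpha}{e_{\beta\gamma\delta}}=\epsilon_{\alpha\beta\gamma\delta}\,,\qquad
\ip{e_{\alpha\beta\gamma}}{\Sigma}=0\,.
\label{gram}
\end{equation}
The six vectors $e_{\alpha\beta}$ span a space of signature $(3,3)$. The four
vectors $e_{\alpha\beta\gamma}$ span a null space, which is orthogonal to it and
dual to the span of the $e_\alpha$. Together, the fourteen vectors span a
nondegenerate subspace of signature $(7,7)$. Therefore $D\ge7$.

The bound is attained as follows. Let
$V=\Lambda^1{\mathbb R}^4\oplus\Lambda^2{\mathbb R}^4\oplus\Lambda^3{\mathbb R}^4$,
write $X=X_1+X_2+X_3$, and define
\begin{equation}
\ip{X}{X}=*(X_2\wedge X_2+2X_1\wedge X_3)\,,\qquad
\omega_Xp=X_1\wedge p_1+X_1\wedge p_2-X_2\wedge p_1\,.
\label{ex}
\end{equation}
Direct substitution gives $\omega_XX=0$, $\ip{\omega_Xp}{p}=0$, and
$\omega_X^2=0$, while $\Phi$ is the volume form of ${\mathbb R}^4$. Taking the
standard norm on forms for $|\cdot|_0$, we have
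\begin{equation}
{\cal H}^{AB}p_Ap_B=|p_1|^2+|p_2+X_1\wedge p_1|^2
+|p_3+X_1\wedge p_2-X_2\wedge p_1|^2\,.
\label{seven}
\end{equation}
This background depends on ten of the fourteen coordinates. It satisfies the weak
constraint (\ref{weak}), and it violates the strong constraint at every point.
Adding flat directions gives examples for all $D>7$. In Appendix~\ref{uni}, we
show that (\ref{ex}) is the only three-form with $\Phi\neq0$ for $D=7$.%
\footnote{The same threshold was found for a different problem by Baues and
Globke \cite{BG,Globke}: complete flat homogeneous spaces with non-abelian linear
holonomy first appear in dimension fourteen.}

Such backgrounds cannot occur on a compact doubled space, by which we mean a
compact manifold with a flat metric $\eta$ and a positive $\cal H$. By
(\ref{kill}), the $\cal H$-length of the velocity is constant along each geodesic
of $\eta$. These geodesics are therefore complete, and the universal cover is $V$.

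Let $f_I$ be an orthonormal basis for $|\cdot|_0$, so that $(1-\omega_X)f_I$ is one
for $|\cdot|_X$. From (\ref{alg}), we have
\begin{equation}
\omega_{(1-\omega_X)Y}(1-\omega_X)Z=(1+2\omega_X)\,\omega_YZ\,.
\label{shift}
\end{equation}
Since $\Tr(\partial_ZS)^2=-2\Tr n^{\rm t}n$ and $Q(Y,Z)=|\omega_YZ|_0^2$, it follows
that
\begin{equation}
-\frac12{\cal H}^{AB}\partial_A{\cal H}^{CE}\partial_B{\cal H}_{CE}
=\sum_{I,K}|(1+2\omega_X)\,\omega_{f_I}f_K|_0^2\,.
\end{equation}
This scalar is bounded on $V$ only if $\omega_X\omega_Y=0$ for all $X,Y$, that is,
only if $\Phi=0$.

We have thus shown the following.

\medskip\noindent
{\it If $D\le6$, or if the doubled space is compact, the preservation of level
matching implies the strong constraint, and the background is locally the flux
(\ref{flux}) up to $O(D,D)$. On ${\mathbb R}^{2D}$ with $D\ge7$, the implication
is false.}
\medskip

The equation of motion can now be given for arbitrary momentum and winding. Let
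$\pi=(1+\omega_X)p$ and $\pi_+=\frac12(1+S_0)\pi$. Then (\ref{flow}) reads
$\dot X=(1-\omega_X)\pi_+$ and $\dot p=\omega_{\pi_+}p$. With (\ref{shift}), we
obtain
\begin{equation}
\dot X=(1-\omega_X)\pi_+\,,\qquad
\dot\pi=2(1+2\omega_X)\,\omega_{\pi_+}\pi\,.
\end{equation}
The length $|\pi|_0$ is conserved and $\dot X$ grows at most linearly in $X$, so
the motion exists for all $s$. In the background (\ref{flux}), $\tilde p^i$ is
constant and the particle moves along a helix,
\begin{equation}
g_{ij}\ddot x^j=\frac13H_{ijk}\dot x^j\tilde p^k\,.
\end{equation}

\section{Kaluza-Klein background fields\label{KK}}

In this section, we add an undoubled Lorentzian spacetime with coordinates $y^\mu$
and momenta $k_\mu$. We combine the KK form of the mass shell \cite{Blair} with the
second constraint of \cite{meta},
\begin{equation}
{\cal C}=\hat g^{\mu\nu}\Pi_\mu\Pi_\nu+\ip{p}{Sp}+m^2\,,\qquad
\tilde{\cal C}=\ip{p}{p}-\ell\,,\qquad
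\Pi_\mu=k_\mu-\ip{{\cal A}_\mu}{p}\,.
\end{equation}
Here $m^2\ge0$ is a constant, and $\hat g^{\mu\nu}$, ${\cal A}_\mu$, and $S$ may
depend on both $y$ and $X$. The constraints are first class if and only if
\begin{equation}
(\partial_p\hat g^{\mu\nu})\Pi_\mu\Pi_\nu
-2\hat g^{\mu\nu}\Pi_\mu\ip{p}{\partial_p{\cal A}_\nu}+\kappa(p)=0
\label{fc}
\end{equation}
on the constraint surface.

This surface is invariant under separate changes of the signs of $\Pi$, $p_+$, and
$p_-$. Hence (\ref{fc}) splits into
\begin{equation}
\ip{p}{\partial_p{\cal A}_\mu}=0\,,\quad
(\partial_{p_+}\hat g^{\mu\nu})\Pi_\mu\Pi_\nu+\kappa_2=0\,,\quad
(\partial_{p_-}\hat g^{\mu\nu})\Pi_\mu\Pi_\nu+\kappa_1=0\,.
\label{split}
\end{equation}
For fixed $p\neq0$, $\Pi$ ranges over a mass hyperboloid. A quadratic form that is
constant there is a multiple of $\hat g^{\mu\nu}$, so
$\partial_Z\hat g^{\mu\nu}=\lambda(Z)\hat g^{\mu\nu}$ with $\lambda$ linear in $Z$. We
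then obtain
\begin{equation}
\kappa_2=\lambda(p_+)\,(2|p_-|_X^2+m^2+\ell)\,,\qquad
\kappa_1=\lambda(p_-)\,(2|p_+|_X^2+m^2-\ell)\,.
\end{equation}
Keeping the directions of $p_\pm$ fixed, we vary their lengths along
(\ref{level}). The degrees of $\kappa_2$ and $\kappa_1$ require
$(m^2+\ell)\lambda(p_+)=0$ and $(m^2-\ell)\lambda(p_-)=0$.

If $m^2\neq|\ell|$, it follows that $\lambda=0$. If $m^2=|\ell|$, we assume that
$\hat g^{\mu\nu}$ is independent of $X$. In either case $\kappa=0$, and the first
equation in (\ref{split}) makes the symmetrized derivative of ${\cal A}_\mu$
proportional to $\eta$. Thus the constraints are first class if and only if
\begin{equation}
\hat g^{\mu\nu}=\hat g^{\mu\nu}(y)\,,\qquad
\partial_{(A}{\cal A}_{|\mu|B)}=\sigma_\mu\eta_{AB}\,,\qquad \ell\sigma_\mu=0\,,
\end{equation}
for some functions $\sigma_\mu$, and $\cal H$ has the form (\ref{result}) at each
$y$. The dependence on $y$ is not restricted, so arbitrary time-dependent scale
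factors are allowed.

On a doubled torus, $\cal H$ is a periodic polynomial in $X$. For $D\ge2$, so is
the conformal Killing vector ${\cal A}_\mu$. Both are then independent of $X$. The
independence of the compact coordinates, which is an ansatz in \cite{KKS}, is
therefore necessary.

\section{quantization of particles\label{quant}}

We return to the doubled space. The scalar field action proposed in \cite{KKS}
leads to the wave equation ${\cal D}\varphi=\frac12m^2\varphi$, where
\begin{equation}
{\cal D}\equiv e^{2d}\partial_A\,e^{-2d}P^{AB}\partial_B
=P^{AB}\partial_A\partial_B+\chi^A\partial_A\,,\qquad
\chi^B=\partial_AP^{AB}-2P^{AB}\partial_Ad\,,
\end{equation}
and $d$ is the dilaton. Level matching becomes $(\Box+\ell)\varphi=0$. We ask when
$\cal D$ maps the solutions of this equation to solutions. The commutator is
\begin{equation}
[\Box,{\cal D}]=2(\partial^CP^{AB})\partial_A\partial_B\partial_C
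+(\Box P^{AB}+2\partial^A\chi^B)\partial_A\partial_B+(\Box\chi^A)\partial_A\,.
\label{comm}
\end{equation}
It must annihilate $e^{i\ip{p}{X}}$ for every real $p$ with $\ip{p}{p}=\ell$.

The imaginary part of this condition is $\kappa(p)=\ip{\Box\chi}{p}$. It splits
into $\kappa_2=\ip{\Box\chi}{p_+}$ and $\kappa_1=\ip{\Box\chi}{p_-}$. Varying the
lengths of $p_\pm$ as before, we find $\kappa=0$. Hence $\cal H$ has the form
(\ref{result}), and (\ref{weak}) gives $\Box P=0$ and
$\chi^A=-2P^{AB}\partial_Bd$.

The real part now requires $\partial_{(A}\chi_{B)}=\sigma\eta_{AB}$. For
$c\in V_-(X)$, the derivative of $\bar P\chi=0$ gives
\begin{equation}
\sigma\ip{c}{c}=\ip{c}{\partial_c\chi}=-\ip{(\partial_c\bar P)c}{\chi}=0\,,
\end{equation}
where we have used (\ref{der}) and $n_X(c)c=0$. Thus $\chi$ is a Killing vector of
$\eta$. Conversely, a Killing vector is affine in $X$, so that these conditions
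make every term of (\ref{comm}) vanish. We have found the following.

\medskip\noindent
{\it The wave operator $\cal D$ preserves level matching if and only if $\cal H$
has the form (\ref{result}) and $P^{AB}\partial_Bd$ is a Killing vector of $\eta$.
In that case, $\cal D$ commutes with $\Box$.}
\medskip

This answers the question left in \cite{KKS}, for positive $\cal H$. A constant
dilaton is always allowed, so the background (\ref{seven}) remains consistent
after quantization.

\section{Summary and outlook\label{summary}}

We have classified the positive generalized metrics in which a particle with
arbitrary momentum and winding stays level matched. They are given by
(\ref{result}), both for the geodesic flow and for the wave operator. The weak
constraint on the background always follows. The strong constraint follows for
$D\le6$, which includes the compactification of the superstring to four
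dimensions, and it follows on every compact doubled space. It can fail on
${\mathbb R}^{2D}$ for all $D\ge7$.

Our results concern the canonical particle of \cite{KKS} with a flat metric
$\eta$. For nonzero winding, this model is not invariant under general gauge
transformations of $b_{ij}$, which is why a definite gauge appears in
(\ref{flux}). We have not imposed the field equations of DFT, and we do not claim
that (\ref{seven}) is a string vacuum.

If the time direction is doubled as well, the metrics (\ref{result}) with an
indefinite $S_0$ still preserve level matching. Our proof that there are no
others uses positivity, and that case remains open. It would also be interesting
to know whether the four-form $\Phi$ has a meaning for the string itself.

\appendix

\section{Uniqueness of the three-form for $D=7$\label{uni}}

Let $D=7$ and $\Phi\neq0$. The fourteen vectors in (\ref{gram}) then form a basis
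of $V$. We first replace $e_\alpha$ by $e_\alpha+z_\alpha$, where $z_\alpha$ lies in
the span of the $e_{\beta\gamma}$. By (\ref{alg}), we have
$\omega_{z_\alpha}z_\beta=0$ and $\Phi(z_\alpha,\cdot,\cdot,\cdot)=0$. Hence the
normalization of $\Phi$ is unchanged, while $\omega(e_\alpha,e_\beta,e_\gamma)$
changes by
\begin{equation}
\ip{z_\alpha}{e_{\beta\gamma}}+\ip{z_\beta}{e_{\gamma\alpha}}
+\ip{z_\gamma}{e_{\alpha\beta}}\,.
\end{equation}
The numbers $\ip{z_\alpha}{e_{\beta\gamma}}$ can be chosen freely, because the Gram
matrix of the $e_{\beta\gamma}$ is nondegenerate. We can thus set
$\omega(e_\alpha,e_\beta,e_\gamma)=0$. After recomputing $e_{\alpha\beta}$ and
$e_{\alpha\beta\gamma}$ from the new vectors, we have (\ref{gram}) together with
$\ip{e_\alpha}{e_{\beta\gamma}}=0$.

Next, we add combinations of the $e_{\beta\gamma\delta}$ to $e_\alpha$. This changes
no product $\omega_XY$, and by (\ref{gram}) it can be used to set
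$\ip{e_\alpha}{e_\beta}=0$.

Now identify $e_{\alpha\beta}$ with $e_\alpha\wedge e_\beta$ and
$e_{\alpha\beta\gamma}$ with $e_\alpha\wedge e_\beta\wedge e_\gamma$. All the inner
products agree with (\ref{ex}). So do all the products $\omega_XY$, since those
containing four or more of the $e_\alpha$ vanish by (\ref{alg}). Therefore,
$\omega$ is equivalent to (\ref{ex}) under $O(7,7)$, and the remaining freedom in
the background is the choice of $S_0$.

\end{document}
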